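\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\title{A multi-time memory kernel that converges at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory kernels predict the long-time dynamics of an open quantum system from short-time data, provided that the kernel decays. Here, we construct a multi-time transfer-tensor method for which this decay can be proved, at any strength of coupling to a Gaussian environment. The construction surrounds each short-time window with a fixed, finite set of probe interventions on the system. If the environment correlations fall off as $t^{-a}$ with $a>2$, then a linear recursion built from a window of length $L$ reproduces the process up to time $t$ with error $O(tL^{1-a})$, under arbitrary adaptive interventions. If they fall off exponentially, a window of length $O(\log(t/\epsilon))$ gives error $\epsilon$. For systems that relax to a unique steady state, the error in correlation functions of fixed order is bounded uniformly in time. As an application we study the spin-boson model. We show that coarse-grained transfer tensors without probes grow exponentially at strong coupling, and that no method using the same window can improve on our worst-case scaling.
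\end{abstract}
\maketitle

\section{Introduction}
Multi-time correlations of open quantum systems govern emission spectra, nonlinear response, and the effect of correlated noise on controlled devices. Beyond weak coupling they cannot be obtained from the evolution of the reduced state alone~\cite{BP}. Tensor-network methods~\cite{Link,Garbellini} and exponential decompositions of the environment~\cite{Huang} can reach long times, but they start from an explicit model of the environment.

The transfer-tensor method (TTM) instead takes short-time dynamics as its input, and extends it by a linear recursion~\cite{CC,PM}. J{\o}rgensen and Pollock~\cite{JP} generalized it to multi-time correlations by means of the process tensor~\cite{PT}. They gave a bound on the truncation error in Frobenius norm, which grows quadratically in time and is useful only if the transfer tensors decay. More recent guarantees are conditional in a similar way. The error and sampling bounds of Peng et al.~\cite{Peng} concern single-time dynamics with a short-lived kernel. The factorization rule of Bracht and Cygorek~\cite{BC} assumes that the time-local dynamical map becomes stationary after a finite time, and does not extend to arbitrary driving.

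Whether a kernel decays is a delicate question. It depends on the choice of projector~\cite{MR}, and exponentially growing kernels have been seen numerically for finite spin baths~\cite{NR}. The general rigorous results we know of require weak coupling. These include the polymer expansions of De Roeck and Kupiainen~\cite{DK}, and the bounds of Agerskov and Nathan on finite-order kernels~\cite{AN}. A different approach joins short windows through the pseudo-inverse of a matrix of correlations. It originates in observable operator models~\cite{Jaeger} and matrix-product tomography~\cite{Baumgratz}, and has been applied to process tensors~\cite{White}. Its error analysis presupposes a realization of finite dimension, or closeness to one~\cite{Fanizza}.

In this paper, we combine these two approaches. A pseudo-inverse of fixed size removes the strong, short-range part of the memory, and transfer tensors account for the remainder exactly. We prove that the resulting tensors decay at every coupling strength [Eq.~\eqref{decay}], assuming only that the environment is Gaussian with sufficiently regular, decaying correlations. This gives an error bound that is linear in time and holds in an operational norm [Eq.~\eqref{main}]. We then use the spin-boson model to show that the method can fail without the added ingredient, and that the bound is optimal for power-law correlations [Eq.~\eqref{lower}].

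\section{Background}
In this section we specify the environments under study and the norm in which errors are measured. We then recall the multi-time transfer tensors of Ref.~\cite{JP}.

\subsection{Gaussian environments}
Consider a $d$-dimensional system with total Hamiltonian $H=H_S+\sum_{\nu=1}^{N_A}A_\nu\otimes B_\nu+H_E$. The $A_\nu$ are Hermitian with $\|A_\nu\|\le1$, and need not commute. Together with the identity, they are taken to be linearly independent. The environment starts in a stationary, zero-mean Gaussian state $\tau_E$, with $C_{\nu\nu'}(t)=\tr[B_\nu(t)B_{\nu'}\tau_E]$. We assume that each $C_{\nu\nu'}$ is Lipschitz with constant $c_0$, and that
\begin{equation}\label{class}
c(t)\equiv4\sum_{\nu\nu'}|C_{\nu\nu'}(t)|\le c_0(1+t)^{-a}e^{-\gamma t}\quad(t\ge0),\qquad a>2,\quad\gamma\ge0 .
\end{equation}
The constant $c_0$ may be arbitrarily large. We write $\mu=\int_0^\infty t\,c(t)\,dt\le c_0/[(a-1)(a-2)]$. The symbol $\kappa$ denotes constants that depend only on $c_0,a,\gamma$ and the $A_\nu$, and may change from line to line.

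Let the commuting variables $x_{\nu+}(t)$ and $x_{\nu-}(t)$ stand for left and right multiplication by $A_\nu$ at time $t$, and abbreviate $\sigma=(\nu,\pm)$. By Wick's theorem, the environment enters only through the influence functional $F=e^{\Phi}$~\cite{FV}, where
\begin{align}
\Phi(x)&=-\sum_{\nu\nu'}\int_{t>t'}\big[x_{\nu+}(t)-x_{\nu-}(t)\big]\big[C_{\nu\nu'}(t-t')x_{\nu'+}(t')-C^*_{\nu\nu'}(t-t')x_{\nu'-}(t')\big]\nonumber\\
&\equiv\sum_{\sigma\sigma'}\int_{t>t'}K_{\sigma\sigma'}(t-t')\,x_\sigma(t)x_{\sigma'}(t'),\qquad\sum_{\sigma\sigma'}|K_{\sigma\sigma'}|=c .\label{phase}
\end{align}
More generally, we consider functionals $f(x)=\int d\bs\,f(\bs)\,x^{\bs}$. Here a \emph{configuration} $\bs$ is a finite time-ordered list of insertions $(t,\sigma)$, the monomial $x^\bs$ is the product of the corresponding variables, and $\int d\bs$ sums over lengths and labels and integrates over ordered times. The norm $\|f\|_1=\int d\bs\,|f(\bs)|$ is submultiplicative. It does not increase when some of the variables are replaced by a numerical path bounded by one.

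Writing $x\circ y$ for the path $y$ followed by $x$, we have
\begin{equation}\label{X}
F(x\circ y)=F(x)X(x,y)F(y),\qquad X(x,y)=\exp\sum_{\sigma\sigma'}\int_0^\infty\!\!\int_0^\infty\! du\,dv\,K_{\sigma\sigma'}(u+v)x_\sigma(u)y_{\sigma'}(v),
\end{equation}
where $u$ and $v$ are distances from the junction. Notice that $\|X\|_1\le e^\mu$, however long the two paths are.

\subsection{Interventions and the operational norm}
A \emph{strategy} $\omega$ consists of an initial operator of trace norm at most one on the system and an ancilla, followed by any finite sequence of maps of diamond norm at most one, applied at arbitrary times. This covers adaptive measurements and the operator insertions that define correlation functions, and it covers control fields as a limit. Let $\omega[f]$ be the final operator when these maps are time-ordered together with the free system evolution and the insertions in $f$. The process tensor is the map $\omega\mapsto\omega[F]$. We measure errors by
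\begin{equation}
\|f\|_\diamond=\sup_\omega\|\omega[f]\|_{\rm tr},
\end{equation}
a version of the strategy norm~\cite{CDP,Gutoski}. It has three properties that we use throughout:
\begin{equation}\label{rules}
\|F\|_\diamond\le1,\qquad\|ff'\|_\diamond\le\|f\|_1\|f'\|_\diamond,\qquad\|ff'\|_\diamond\le\|f\|_\diamond\|f'\|_\diamond\ \text{ on consecutive intervals}.
\end{equation}
The first holds because the joint evolution is unitary. The second holds because a strategy with the extra insertions $\bs$ is again a strategy. The third follows by splitting the strategy at the junction.

\subsection{Multi-time transfer tensors}
Divide time into blocks of length $h$, and let $\cE_{n:k}$ be the process on $[kh,nh]$ with the environment starting in $\tau_E$. The transfer tensors of Ref.~\cite{JP} are defined by
\begin{equation}\label{old}
\cT_{n:k}=\cE_{n:k}-\sum_{j=k+1}^{n-1}\cT_{n:j}\,\cE_{j:k},
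\end{equation}
where the product of functionals on consecutive intervals is the tensor product of the processes. We allow interventions inside the blocks, so $h$ is a coarse-graining scale and does not limit the time resolution. Each product in Eq.~\eqref{old} describes a reset of the environment, which replaces $X$ by $1$. At strong coupling this is a large change, whatever the value of $h$.

\section{Transfer tensors with probes}
In this section we replace the reset by an operation that approximately preserves $X$ and can still be evaluated from short-time data. We prove that the associated transfer tensors decay, and then bound the error caused by a memory cutoff.

\subsection{Probes and the generalized recursion}
Interventions on the system can impose a numerical path $x$. Fix $N_A+1$ pure states whose vectors $(\langle A_\nu\rangle)_\nu$ are affinely independent; these exist by our assumption on the $A_\nu$. Let $\psi^\pm(t)$ switch among these states at finitely many rational times, in a window of rational length. On a fine grid, project the ket onto $\psi^+$ and the bra onto $\psi^-$, re-preparing them at the switching times and removing the known phase due to $H_S$.

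For almost every configuration, the insertions fall into distinct cells once the grid is fine enough. In the Zeno limit each insertion then contributes $\alpha_{\nu\pm}(t)=\langle\psi^\pm(t)|A_\nu|\psi^\pm(t)\rangle$. By dominated convergence, the procedure evaluates a functional on the path $\alpha$, with convergence in $\|\cdot\|_1$ in any remaining variables. We call such a path, extended by zero, a \emph{probe}. We list the probes without repetition, beginning with the null probe $0$, and keep the first $D$. Let $p$ be the longest of their durations.

We now place a probe $\beta$ directly before a window and a probe $\alpha$ directly after it, each parametrized by the distance from the window. The actual system is stored in the ancilla while the probes run. This defines two $D\times D$ matrices,
\begin{equation}\label{data}
\cE^{\alpha\beta}_{n:k}(x)=\frac{F(\alpha\circ x\circ\beta)}{F(\alpha)F(\beta)},\qquad W_{\alpha\beta}=\frac{F(\alpha\circ\beta)}{F(\alpha)F(\beta)}=X(\alpha,\beta).
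\end{equation}
Both are determined by the process on an interval of length $(n-k)h+2p$, and $\cE^{00}_{n:k}$ is the physical process. Given a numerical matrix $G$, to be chosen below, we define the \emph{probed transfer tensors} by
\begin{equation}\label{rec}
\cT_{n:k}=\cE_{n:k}-\sum_{j=k+1}^{n-1}\cT_{n:j}\,G\,\cE_{j:k}.
\end{equation}
They depend on $n$ and $k$ only through $n-k$, up to translation. For $D=1$ and $G=1$ we recover Eq.~\eqref{old}.

To analyse the recursion, we introduce operators acting on functionals $f(y)$ of the past:
\begin{equation}
(\Lambda f)(y)=F(x)X(x,y)f(x\circ y),\qquad(\cP f)(y)=\sum_{\beta\alpha}f(\beta)G_{\beta\alpha}X(\alpha,y),\qquad\cQ=1-\cP .
\end{equation}
Here $x$ occupies one block. Thus $\Lambda$ moves the junction one block backwards, and $x$ is a spectator in all subsequent operations. By Eq.~\eqref{X}, $\Lambda^r$ has the same form with $x$ occupying $r$ blocks, so that $\cE^{\alpha\beta}_{n:0}=[\Lambda^nX(\alpha,\cdot)](\beta)$. Comparing Eq.~\eqref{rec} with the identity $\Lambda^n=\Lambda(\cQ\Lambda)^{n-1}+\sum_{j=1}^{n-1}\Lambda^j\cP\Lambda(\cQ\Lambda)^{n-j-1}$ gives
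\begin{equation}\label{TQ}
\cT^{\alpha\beta}_{n:0}=\big[\Lambda(\cQ\Lambda)^{n-1}X(\alpha,\cdot)\big](\beta).
\end{equation}
We do not need $\cP$ to be idempotent. What matters is the residual
\begin{equation}
Y(x,y)=X(x,y)-\sum_{\beta\alpha}X(x,\beta)G_{\beta\alpha}X(\alpha,y).
\end{equation}

\subsection{Choosing the probes}
We next show that, for any $\delta\in(0,1)$, a single choice of probes and a single formula for $G$ give
\begin{equation}\label{small}
\|Y\|_1\le\delta
\end{equation}
for every environment in our class. Define the weight $\varpi(t)=2c_0[(a-1)(a-2)]^{-1/2}(1+t)^{-a/2}$ and the Gram matrix $\Gamma_{\alpha\beta}=\exp\sum_\sigma\int_0^\infty\varpi\,\alpha_\sigma\beta_\sigma\,dt$. For a parameter $\lambda>0$ we take the regularized inverse
\begin{equation}\label{G}
G=\big(W^\dagger\Gamma^{-1}W+\lambda\Gamma\big)^{-1}W^\dagger\Gamma^{-1}+\frac{\lambda}{1+\lambda}|0\rangle\langle0| ,
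\end{equation}
which depends on the environment only through the data $W$.

Let $\mathcal H$ be the Hilbert space of functionals on a half-line with norm $\|f\|_2^2=\int d\bs\,|f(\bs)|^2/\varpi^{\bs}$. Since $\varpi$ is integrable, the Cauchy--Schwarz inequality gives $\|f\|_1\le\kappa\|f\|_2$, and likewise for functionals of two paths. Evaluation on a probe is the inner product with the exponential vector $e_\alpha(\bs)=\varpi^\bs\alpha^\bs$. These vectors have Gram matrix $\Gamma$, which is invertible because distinct exponential vectors are linearly independent.

The vectors $e_\alpha$ of all probes span a dense subspace. To see this, suppose that $f$ vanishes on every probe. On a finite window, $f(x)$ is continuous under bounded weak-$*$ convergence of $x$. By rapid switching, $f$ therefore vanishes on all step functions with values in a convex set that has non-empty interior. For a fixed partition, $f$ is an entire function of the step values, so it vanishes identically. Its Taylor coefficients are the integrals of $f(\bs)$ over products of cells, and refining the partition gives $f=0$.

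Regard $X$ as the operator on $\mathcal H$ given by $(\hat Xf)(\bs)=\int d\bs'\,X(\bs,\bs')f(\bs')/\varpi^{\bs'}$. Then $\hat Xe_\beta=X(\cdot,\beta)$, and the Hilbert--Schmidt norm of $\hat X$ is $\|X\|_2$. The weight was chosen such that
\begin{equation}
\|K\|_2^2\equiv\sum_{\sigma\sigma'}\iint\frac{|K_{\sigma\sigma'}(u+v)|^2}{\varpi(u)\varpi(v)}\,du\,dv\le\frac{(a-1)(a-2)}{4}\iint\frac{du\,dv}{(1+u+v)^{a}}=\frac14 .
\end{equation}
The part of $\hat X$ with $k$ insertions on each side is the restriction of $K^{\otimes k}$ to symmetric functions, and has norm at most $2^{-k}$. Hence $\hat X$ is Hilbert--Schmidt and depends continuously on $K$.

By the Arzel\`a--Ascoli theorem and dominated convergence, the kernels $K$ of our class form a relatively compact set, and so do the operators $\hat X$. Let $\Pi_D$ project onto the span of the first $D$ vectors $e_\alpha$, and put $\hat X_D=\Pi_D\hat X\Pi_D$. Strong convergence of $\Pi_D$ to the identity then implies
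\begin{equation}
\Delta_D\equiv\sup_{\rm class}\|\hat X-\hat X_D\|_2\longrightarrow0 .
\end{equation}

Now let $V|\alpha\rangle=e_\alpha$, so that $\Gamma=V^\dagger V$ and $W=V^\dagger\hat XV$. The residual corresponds to the operator $\hat Y=\hat X-\hat X\hat G\hat X$, with $\hat G=VGV^\dagger$. The operators $\hat X$, $\hat G$ and their adjoints all fix $e_0$; this is the purpose of the last term in Eq.~\eqref{G}. For later use we note the consequence
\begin{equation}\label{col}
\textstyle\sum_\beta G_{\beta\alpha}=\delta_{\alpha0}.
\end{equation}
On the complement of $e_0$, Eq.~\eqref{G} reads $\hat G=(\hat X_D^\dagger\hat X_D+\lambda)^{-1}\hat X_D^\dagger$. There, $\hat G\hat X_D$ and $\hat X_D\hat G$ are contractions, and $\|\hat G\|\le1/(2\sqrt\lambda)$.

Each singular value $s$ of $\hat X_D$ gives a singular value $\lambda s/(s^2+\lambda)\le\min(s,\sqrt\lambda)$ of $\hat X_D-\hat X_D\hat G\hat X_D$. For any $D_0$, the squares of all but the largest $D_0$ singular values of $\hat X$ sum to at most $\Delta_{D_0}^2$, and the same is then true of its compression $\hat X_D$. Substituting $\hat X=\hat X_D+(\hat X-\hat X_D)$ into $\hat Y$, we find
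\begin{equation}
\|Y\|_2\le\sqrt{D_0\lambda+\Delta_{D_0}^2}+3\Delta_D+\frac{\Delta_D^2}{2\sqrt\lambda}.
\end{equation}
Choosing first $D_0$ large, then $\lambda$ small, and finally $D$ large establishes Eq.~\eqref{small}. The matrix $G$ is bounded uniformly over the class. From here on, $\delta$, $D$ and $\lambda$ are fixed; one may take $\delta=1/4$.

\subsection{Decay of the transfer tensors}
We now show that Eq.~\eqref{small} forces the transfer tensors to decay once $h\ge p$ is large enough. The argument follows the correlation that extends farthest into the past, in the spirit of the lace expansion~\cite{BS}. The dynamics underneath this correlation is kept in resummed form, where its norm is at most one.

A functional of the past has \emph{reach} $1$ if all its insertions lie within $h$ of the junction. It has reach $r\ge2$ if the earliest insertion of each of its configurations lies between $(r-1)h$ and $rh$ before the junction. Every functional splits as $f=\sum_rf^{[r]}$, with $\|f\|_1=\sum_r\|f^{[r]}\|_1$.

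Restrict the first argument of $X$ to $r$ blocks, and split its exponent as $\sum_{r'}\Phi_{r'}$ according to the block containing $v$. For $r'\ge2$ we have $X^{[r']}=e^{\Phi_1+\dots+\Phi_{r'-1}}(e^{\Phi_{r'}}-1)$. Integrating Eq.~\eqref{class} therefore gives
\begin{equation}
\|X^{[r']}\|_1\le e^\mu\|\Phi_{r'}\|_1\le e^\mu\min(r,r')\,\epsilon_{r'},\qquad\epsilon_{r'}\equiv c_0h^{2-a}(r'-1)^{-a}e^{-\gamma h(r'-1)} .
\end{equation}
The same bound with $r=1$ applies to $X(\alpha,\cdot)$. With the $h$-independent constant $M=e^\mu+e^{2\mu}\sum_{\beta\alpha}|G_{\beta\alpha}|$, it follows that
\begin{equation}\label{Yr}
\|Y^{[1]}\|_1\le\delta,\qquad\|Y^{[r']}\|_1\le M\min(r,r')\,\epsilon_{r'}\quad(r'\ge2).
\end{equation}

Define $\cR_kf=[\Lambda(\cQ\Lambda)^{k-1}f](\beta)$ for $k\ge1$, and $\cR_k=0$ otherwise. Let $f$ have reach $r$. For $i\le r-2$, every configuration of $\Lambda^if$ contains an insertion more than $h\ge p$ before the junction. Hence $\Lambda^if$ vanishes on all probes, and $\cQ$ acts on it as the identity. Expanding the next $\cQ$ as $1-\cP$, we obtain for $k\ge1$ the exact relation
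\begin{equation}\label{step}
\cR_kf=\mathbf 1_{k\in\{r-1,r\}}[\Lambda^kf](\beta)+\cR_{k-r}\,\cQ\Lambda^rf-\mathbf 1_{r\ge2}\,\cR_{k-r+1}\,\cP\Lambda^{r-1}f .
\end{equation}

Each term is simple to bound. Equation~\eqref{rules} gives $\|[\Lambda^if](\beta)\|_\diamond\le e^\mu\|f\|_1$ for all $i$. In the second term, $f$ depends only on the $r$ spectator blocks, so that $\cQ\Lambda^rf=F(x)f(x)Y(x,y)$. In the third, the dependence on the past is through $X(\alpha,y)$ alone.

Let $\theta_k(r)$ be the supremum of $\|\cR_kf\|_\diamond$ over $\beta$ and over all $f$ of reach $r$ with $\|f\|_1\le1$. We expand $fY$ in configurations of the spectator variables, absorb these into the strategy, and decompose the dependence on $y$ by reach. Equation~\eqref{rules} then yields
\begin{equation}\label{theta}
\theta_k(r)\le M\mathbf 1_{k\in\{r-1,r\}}+\sum_{r'\ge1}\|Y^{[r']}\|_1\,\theta_{k-r}(r')+\mathbf 1_{r\ge2}\,M\Big[\theta_{k-r+1}(1)+\sum_{r'\ge2}\epsilon_{r'}\theta_{k-r+1}(r')\Big].
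\end{equation}
From Eq.~\eqref{TQ} we also have $\|\cT^{\alpha\beta}_{k:0}\|_\diamond\le M[\theta_k(1)+\sum_{r\ge2}\epsilon_r\theta_k(r)]$.

Iterating Eq.~\eqref{theta} produces a sum over chains $(r_1,b_1),\dots,(r_N,b_N)$ with $\sum_i(r_i-b_i)=k$. Here $b_i\in\{0,1\}$, and $b_i=0$ whenever $r_i=1$. By Eq.~\eqref{Yr}, a step from $r$ to $r'\ge2$ costs at most $M\min(r,r')\epsilon_{r'}$, and a step from $1$ to $1$ costs at most $\delta$. A step from $r\ge2$ to $1$ costs at most $M=\delta\cdot M/\delta$, and we assign the factor $M/\delta$ to $r$. Including the two ends, the weight of a chain is at most
\begin{equation}
\frac{M^2}{\delta}\prod_{i=1}^Nw_{r_i}\prod_{i=1}^{N-1}\min(r_i,r_{i+1}),\qquad w_1=\delta,\quad w_r=\frac{M^2\epsilon_r}{\delta}\quad(r\ge2).
\end{equation}
Put $\zeta=\min(\delta^{-1/2},e^{\gamma h/2})$ and $\varrho=2^ac_0M^2h^{2-a}/\delta$. Then $w_1\zeta\le\sqrt\delta$, and $w_r\zeta^r\le\varrho\,r^{-a}$ for $r\ge2$. Because $a>2$, we can fix $h\ge p$ so large that, throughout the class,
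\begin{equation}
\varrho\le1,\qquad q\equiv\sqrt\delta+2\varrho\sum_{r\ge2}r^{1-a}<1 .
\end{equation}

Since $\sum_ir_i\ge k$, we may extract a factor $\zeta^{-k}$ from every chain. Let $r_{i_*}\ge k/N$ be a largest entry. Bounding each minimum by the entry farther from $i_*$ gives $\prod_i\min(r_i,r_{i+1})\le\prod_{i\ne i_*}r_i$. Moreover, $r_{i_*}$ is determined by $b_{i_*}$ and the other entries. There are $2N$ choices of $i_*$ and $b_{i_*}$, the largest entry contributes at most $(N/k)^a$, and the sum over each other entry contributes at most $q$. We conclude that
\begin{equation}\label{decay}
\|\cT^{\alpha\beta}_{k:0}\|_\diamond\le\frac{2M^2}{\delta}\,k^{-a}\zeta^{-k}\sum_{N\ge1}N^{a+1}q^{N-1}\le\kappa\,k^{-a}\zeta^{-k}.
\end{equation}
The probed transfer tensors thus inherit the power law of the environment, and they decay exponentially whenever $\gamma>0$.

The derivation used no property of $G$ other than Eq.~\eqref{small}. For $D=1$ and $G=1$ we have $\|Y\|_1\le e^\mu-1$. As a by-product, the original tensors of Eq.~\eqref{old} obey a bound of the form~\eqref{decay}, on a sufficiently coarse grid, whenever $\mu<\ln2$.

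\subsection{Memory cutoff and error growth}
For matrices we use the submultiplicative norm $\|Z\|=\max_\alpha\sum_\beta\|Z^{\alpha\beta}\|_\diamond$. Equations~\eqref{X} and~\eqref{rules} give $\|\cE_{n:k}\|\le R\equiv De^{2\mu}$, and we put $B=\max(1,\|G\|)$. By Eq.~\eqref{rec}, $\cE_{n:0}$ is the sum of the products $\cT G\cT\cdots G\cT$ over all divisions of the $n$ blocks into consecutive segments.

Suppose that we run the recursion with modified tensors $\tilde\cT$, and let $\eta=\sum_k\|\tilde\cT_{k:0}-\cT_{k:0}\|$. Expand the result $\tilde\cE$ in powers of $\tilde\cT-\cT$, and resum the stretches between these factors into exact processes $\cE$. A term of order $j$ contains at most $j+1$ such stretches and at most $2j$ matrices $G$. There are at most $\binom nj$ choices of starting points for its $j$ factors. Therefore
\begin{equation}\label{pert}
\|\tilde\cE_{n:0}-\cE_{n:0}\|\le R\big(e^{RB^2n\eta}-1\big).
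\end{equation}

Let $\cE^{(l)}$ be the process obtained by discarding all tensors longer than $l$ blocks. Equation~\eqref{decay} gives $\eta\le\kappa\,l^{1-a}\zeta^{-l}$. A data window of length $L\ge3h$ allows $l=\lfloor(L-2p)/h\rfloor\ge L/(4h)$, and we arrive at our main result.

\emph{For any $c_0$, $a>2$, $\gamma\ge0$ and coupling operators $A_\nu$, there are fixed parameters $D,\lambda,h$ with the following property. For every $H_S$ and every environment in the class~\eqref{class}, the recursion defined by Eqs.~\eqref{data}, \eqref{rec} and~\eqref{G} uses only the process on a window of length $L\ge3h$, and satisfies}
\begin{equation}\label{main}
\big\|\cE^{00}_{n:0}-\cE^{(l),00}_{n:0}\big\|_\diamond\le\kappa\,t\,L^{1-a}e^{-\gamma'L},\qquad t=nh,
\end{equation}
\emph{whenever the right-hand side is at most one. Here $\gamma'=(\ln\zeta)/(4h)$ is positive if $\gamma>0$.}

Neither the probes nor the constants depend on $t$, on the target accuracy, or on the number of interventions. The full multi-time tensors need not be stored. For a correlation function with $m$ interventions on the system, we can contract Eq.~\eqref{rec} with these interventions first, which leaves matrices of dimension $Dd^2$. Only $O(ml^2)$ windows contain an intervention, so the whole computation takes $O(nl+ml^3)$ matrix operations.

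The method also tolerates imperfect data, such as a finite Zeno grid. Keep $G$ fixed, and let each input $\cE_{k:0}$ have error at most $\epsilon$. As formal series graded by length, the recursion implies $\tilde\cT-\cT=(1-\tilde\cT G)(\tilde\cE-\cE)(1-G\cT)$. For small $l\epsilon$, this adds at most $\kappa l\epsilon$ to $\eta$ in Eq.~\eqref{pert}. An analogous stability analysis for the single-time TTM is given in Ref.~\cite{Peng}.

\subsection{Steady-state correlation functions}
For steady-state spectra we would like an error that does not grow with time. Fix $m$ interventions on the system. Let $\mathsf E_{n:k}$ and $\mathsf T_{n:k}$ be the contractions of $G\cE_{n:k}$ and $G\cT_{n:k}$ with them, and set $\mathsf E_{k:k}=1$. These act on vectors of operators $(\rho_\beta)$, with norm $\max_\beta\|\rho_\beta\|_{\rm tr}$. They obey $\|\mathsf E_{n:k}\|\le\kappa$ and $\|\mathsf T_{j:j-k}\|\le T_k\equiv\kappa k^{-a}\zeta^{-k}$. By Eq.~\eqref{col}, the physical output is recovered by summing over the probe index.

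Define ${\rm Tr}(\rho_\beta)=\sum_\beta\tr\rho_\beta$. On an interval without interventions each $\cE^{0\beta}$ preserves the trace, so Eq.~\eqref{col} gives ${\rm Tr}\,\mathsf E={\rm Tr}$. Induction on Eq.~\eqref{rec} then shows that ${\rm Tr}\,\mathsf T=0$ for such intervals of two or more blocks.

Let $\phi_v$ be the norm of the $v$-block free propagator restricted to the kernel of ${\rm Tr}$. In this subsection only, we assume relaxation in the form $\sum_v\phi_v<\infty$. This holds if the freely evolving probed maps converge, at a summable rate, to limits of the form $\rho\mapsto\rho^\alpha_\infty\tr\rho$.

Splitting each product at its earliest discarded tensor gives
\begin{equation}\label{duh}
\mathsf E_{n:0}-\mathsf E^{(l)}_{n:0}=\sum_{k>l}\sum_{j=k}^n\mathsf E_{n:j}\,\mathsf T_{j:j-k}\,\mathsf E^{(l)}_{j-k:0}.
\end{equation}
For fixed $k$, at most $mk$ of the windows contain an intervention. For the others, the range of $\mathsf T_{j:j-k}$ lies in the kernel of ${\rm Tr}$. Suppose that exactly $u$ free blocks follow the window. If they extend to $n$, the restriction of $\mathsf E_{n:j}$ to this kernel has norm $\phi_u$. Otherwise we isolate the tensor covering the next block,
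\begin{equation}
\mathsf E_{n:j}=\sum_{v=0}^u\ \sum_{i=j+u+1}^{n}\mathsf E_{n:i}\,\mathsf T_{i:j+v}\,\mathsf E_{j+v:j},
\end{equation}
and the restricted norm is at most $\kappa\sum_{v\le u}\phi_v\sum_{k'>u-v}T_{k'}$. Each value of $u$ occurs at most $m$ times in this second case. Since $\sum_{k'}k'T_{k'}<\infty$, we obtain
\begin{equation}\label{uniform}
\sum_{k>l}\sum_j\|\mathsf E_{n:j}\mathsf T_{j:j-k}\|\le\chi\equiv\kappa\,(m+1)\Big(1+\sum_v\phi_v\Big)\,l^{2-a}\zeta^{-l}.
\end{equation}
Once $\chi\le1/2$, induction on $n$ in Eq.~\eqref{duh} shows that $\mathsf E^{(l)}$ remains bounded. The error in the correlation function is then at most $\kappa\chi$, uniformly in all of its time arguments.

\section{Application to the spin-boson model}
In this section we take a two-level system with the single coupling operator $A=\sigma_z$, for which probes are sequences of spin flips on the ket and the bra. We first show that the transfer tensors can diverge without probes. We then show that the scaling in Eq.~\eqref{main} cannot be improved.

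\subsection{Divergence without probes}
Let $C=gC_0$, where $g$ is the coupling strength and
\begin{equation}
C_0(t)=\int_0^\infty d\omega\,J(\omega)\big[\coth(\omega/2k_BT)\cos\omega t-i\sin\omega t\big].
\end{equation}
We assume only that $C_0$ is bounded, and that $J\ge0$ is non-zero with $J(\omega)/\omega$ integrable. Fix any $h_0>0$. The function $\varphi(t)=\int_0^\infty d\omega\,J(\omega)(1-\cos\omega t)/\omega$ is continuous, is positive for $t>0$, and has a positive limit. We can therefore choose $\vartheta$ such that $2\vartheta\varphi(t)$ stays in a compact subset of $(0,\pi/2)$ for all $t\ge h_0$.

Consider a strategy that detects whether the environment has just been reset. A control field cancels $H_S$. At the start of each block we perform $N$ Ramsey cycles: prepare $|+\rangle$, wait for a time $\vartheta/g$, and measure $\sigma_x$. We assign the sign $-1$ if all outcomes are $+$, and the sign $+1$ otherwise. The spin is then held in $|\!\uparrow\rangle$ until the block ends.

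This strategy contracts $\cE_{n:0}$ to a number $E_n$ with $|E_n|\le1$. It contracts the tensors of Eq.~\eqref{old} to numbers $\hat T_k$ with $|\hat T_k|\le\|\cT_{k:0}\|_\diamond$, and
\begin{equation}\label{gen}
1-\sum_{k\ge1}\hat T_kz^k=\frac1{E(z)},\qquad E(z)=1+\sum_{n\ge1}E_nz^n .
\end{equation}

In Eq.~\eqref{phase} the later time must lie in a Ramsey cycle, because $x_+=x_-$ while the spin is held. Terms with both times in Ramsey cycles are $O(1/g)$. A cycle in block $j+1$, with spin values $x_\pm$, thus contributes $2i\vartheta(x_+-x_-)\varphi(jh)+O(1/g)$ to $\Phi$. Averaging over the spin values, we find for each $n$, uniformly in $h\ge h_0$,
\begin{equation}
\lim_{g\to\infty}E_n=\prod_{j=0}^{n-1}\big[1-2\cos^{2N}\!\big(2\vartheta\varphi(jh)\big)\big].
\end{equation}
The factor with $j=0$ equals $-1$, and the others tend to $1$ as $N\to\infty$.

Take first $N$ and then $g$ large. Because $|E_n|\le1$, the function $E(z)$ is then uniformly close to $(1-2z)/(1-z)$ on the circle $|z-1/2|=1/6$. By Rouch\'e's theorem it has a zero inside this circle. Equation~\eqref{gen} now shows that, for all sufficiently large $g$ and every $h\ge h_0$,
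\begin{equation}
\limsup_{k\to\infty}\|\cT_{k:0}\|_\diamond^{1/k}\ge\tfrac32\qquad\text{without probes}.
\end{equation}
With cutoff $l$, the error at the first extrapolated step is exactly $\cT_{l+1:0}$. The method without probes therefore does not converge as the cutoff increases, however rapidly $C_0$ decays, and further coarse-graining does not help. This conclusion concerns the full process, with interventions inside the blocks. Particular low-order correlation functions may still converge.

\subsection{Limits to extrapolation}
Lastly, we ask how well any method can perform with a window of length $L\ge1$. Take $H_S=0$ and the two real correlation functions
\begin{equation}
C_1(t)=\varepsilon\max(0,1-|t|/L),\qquad C_2(t)=C_1(t)-\tfrac12\big[C_1(t-2L)+C_1(t+2L)\big],
\end{equation}
with $\varepsilon=\tfrac14c_0(1+3L)^{-a}e^{-3\gamma L}$. The first has a non-negative spectrum, and the second has the same spectrum multiplied by $1-\cos2\omega L$. Both therefore describe Gaussian environments, and both belong to our class. They coincide for $|t|\le L$, so they produce identical data on the window.

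The spin coherence is multiplied by $e^{\Phi_i}$, with $\Phi_i=-4\int_0^t(t-u)C_i(u)\,du$. For $t\ge3L$ this gives
\begin{equation}
\Phi_2=-\tfrac{10}3\varepsilon L^2,\qquad\Phi_1=\Phi_2-2\varepsilon L(t-2L).
\end{equation}
Any prediction from the common data must miss one of the two coherences by at least half their difference. Since $\varepsilon L^2\le c_0/36$, every method has, for $t\ge4L$, a worst-case error of at least
\begin{equation}\label{lower}
\tfrac12e^{-c_0/10}\big(1-e^{-\varepsilon Lt}\big).
\end{equation}

For $\gamma=0$ this is of order $\min(1,tL^{1-a})$, and it matches Eq.~\eqref{main} up to a constant factor. For $\gamma>0$ it shows that a window of order $\log(t/\epsilon)$ is necessary, as well as sufficient, to reach a small error $\epsilon$. The calculation also holds for $a=2$ and $\gamma=0$, where the error at $t=4L$ stays bounded away from zero as $L$ grows. The condition $a>2$ is therefore the exact power-law threshold for worst-case extrapolation beyond a fixed multiple of the window.

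\section{Conclusion}
We have constructed a multi-time transfer-tensor method that converges for Gaussian environments at any coupling strength. It takes only short-time correlations of the system as input, and a fixed number of probes suffices for all times and accuracies. Its error under arbitrary interventions grows linearly in time, with the optimal dependence on the window for power-law correlations. For relaxing systems, the error in correlation functions of fixed order does not grow at all.

Several limitations remain. The number of probes is obtained by a compactness argument, and both it and the block length may grow rapidly with the coupling. We have not tested the method numerically. The rate $\gamma'$ may be much smaller than $\gamma$, and the truncated process need not be completely positive. The Ohmic spectral density with exponential cutoff used in Ref.~\cite{JP} has a $t^{-2}$ tail, and lies just outside our convergence result. With that cutoff, Ohmicities $s>1$ at zero temperature and $s>2$ at any temperature are covered, as is the Ohmic case with a Gaussian cutoff at non-zero temperature.

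It would be useful to find out how few probes are needed in practice, for example by selecting them adaptively from the matrix $W$. Since the recursion itself makes no use of Gaussianity, it would also be interesting to extend the convergence proof to spin and anharmonic environments.

\end{document}
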